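\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}

\begin{document}
\title{Monotonicity of the Beltrami Defect and Global Solutions of
the Incompressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lei, Lin and Zhou on large
global solutions with finite energy of the three-dimensional
Navier-Stokes equations. We show that the $L^2$ norm of
$\nabla\times u-u$, multiplied by an explicit weight, cannot increase
once this product is at most one third of the viscosity. The theorem
follows by evaluating the product on the initial data. No approximate
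solution is constructed, and the Fourier amplitude of the data need
not be differentiable.
\end{abstract}

\section{Introduction}

The energy inequality for the three-dimensional incompressible
Navier-Stokes equations is supercritical, and the known families of
large global smooth solutions rely on some special structure of the
data. One such family was found by Lei, Lin and Zhou \cite{LLZ}. Their
data are cut-offs of superpositions of Beltrami waves with nearly
equal wave numbers. In this paper we derive their result from the
monotonicity of one explicit functional.

We consider, with viscosity $\nu>0$, the Cauchy problem
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\quad t>0,\ x\in\R^3,\\
\nabla\cdot u=0,\quad u(0,x)=u_0(x).
\end{cases}
\end{equation}
The only result about \eqref{NS} that we quote is the classical local
theory \cite{Leray,FK}, see also \cite[Chapters 6 and 7]{RRS}. For each
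divergence-free $u_0\in H^1(\R^3)$ there is a unique maximal solution on
an interval $[0,T^*)$ such that
\begin{equation}\label{class}
u\in C([0,T];H^1)\cap L^2(0,T;H^2),\quad
\partial_tu\in L^2(0,T;L^2)\quad\text{for all }T<T^*.
\end{equation}
It is smooth for $t>0$, depends continuously on $u_0$ on compact time
intervals, and satisfies $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$. If
$T^*<\infty$, then $\|\nabla u(t)\|_{L^2}$ is unbounded on $[0,T^*)$.
Thus global well-posedness means that $T^*=\infty$.

We normalize the Fourier transform by
$f(x)=\int\widehat f(\xi)e^{ix\cdot\xi}d\xi$, so that
$\|f\|_{L^\infty}\le\|\widehat f\|_{L^1}$ and
$\|f\|_{L^2}=(2\pi)^{3/2}\|\widehat f\|_{L^2}$. Set
\begin{equation*}
S=\Big\{\frac12\le|\xi|\le\frac32\Big\},\qquad
X(u)=\int_S|\widehat u(\xi)|d\xi .
\end{equation*}
We call $\nabla\times u-u$ the \textit{Beltrami defect} of $u$.

\begin{thm}[Monotonicity of the Defect]\label{thm-mono}
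Define
\begin{equation*}
\Phi(u)=\|\nabla\times u-u\|_{L^2}\exp\big(2\nu^{-2}X(u)^2\big).
\end{equation*}
If $u_0\in H^1(\R^3)$ is divergence-free and $\Phi(u_0)\le\nu/3$, then
$T^*=\infty$, the function $\Phi(u(t))$ is nonincreasing, and
$\|\nabla u(t)\|_{L^2}\le\|u_0\|_{L^2}+\nu/3$ for all $t\ge0$.
\end{thm}

We now describe the data of \cite{LLZ}. Let $n(\xi)$ be a Borel unit
vector field with $\xi\cdot n(\xi)=0$, and let
\begin{equation*}
B(x,\xi)=n(\xi)\sin(x\cdot\xi)+|\xi|^{-1}\xi\times n(\xi)\cos(x\cdot\xi).
\end{equation*}
For $0<\delta\le\frac12$, let $\alpha$ be a continuous real function
supported in the shell $\{1-\delta\le|\xi|\le1+\delta\}$, and put
\begin{equation}\label{data}
g(x)=\int B(x,\xi)\alpha(\xi)d\xi,\qquad\text{where}\quad
\int_{1-\delta}^{1+\delta}\sup_{\theta\in\Sph}|\alpha(\lambda\theta)|
d\lambda\le A.
\end{equation}
The constant $A$ may be arbitrarily large. Fix
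$\chi\in C_0^\infty(\R^3)$ supported in $\{|x|\le2\}$, and write
$\chi_M(x)=\chi(x/M)$. Throughout, $C$ and the constants implied by
$\lesssim$ depend only on $\chi$.

\begin{thm}\label{thm-shell}
There is $\varepsilon=\varepsilon(A,\nu,\chi)\in(0,1]$ such that
\eqref{NS} is globally well-posed for every divergence-free
$u_0=h_0+\chi_Mg$ with $g$ as in \eqref{data} and
\begin{equation}\label{small}
\|h_0\|_{H^1}+M^{-\frac12}
+\delta\min\big\{M^{\frac12},\|\alpha\|_{L^2}\big\}\le\varepsilon .
\end{equation}
In particular, there is $\delta_0=\delta_0(A,\nu,\chi)>0$ such that the
conclusion holds whenever $\delta\le\delta_0$,
$M\ge\delta^{-\frac12}$, $\|h_0\|_{H^1}\le M^{-\frac12}$, and one of the
following is true:
\begin{itemize}
\item[\rm(a)] $\alpha\in C^1$ and
$\int_{1-\delta}^{1+\delta}\sup_{\theta\in\Sph}
\big(|\alpha(\lambda\theta)|+|\nabla\alpha(\lambda\theta)|\big)
d\lambda\le A$;
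\item[\rm(b)] $M\le\delta^{-1}$.
\end{itemize}
\end{thm}

\begin{rem}
Case (a) is \cite[Theorem 1.2]{LLZ}, with every $M\ge\delta^{-1/2}$
allowed. The argument given there imposes $\delta\lesssim M^{-2}$, and
it uses only the derivatives of $\alpha$ tangent to spheres. Case (b)
covers that range of $M$ with no derivative of $\alpha$ at all. The
distinction matters, because a bound on the radial derivative makes $g$
small in $H^1$ as $\delta\to0$, see \eqref{alpha}. Without such a
bound, the data satisfying \eqref{small} can be arbitrarily large in
$\dot B^{-1}_{\infty,\infty}$, see Remark \ref{rem-large}.
\end{rem}

\begin{rem}
The construction of \cite{LLZ} was extended to magnetohydrodynamics by
Lin, Zhang and Zhou \cite{LZZ}, through a stability theorem, and to the
Hall system in \cite{LYZ,Zhang}. Ciampa and Luc\`a \cite{CL} treat
localized Beltrami fields by verifying the nonlinear smallness
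condition of Chemin and Gallagher \cite{CG}. The result closest to
Theorem \ref{thm-mono} is due to Du and Zhou \cite{DZ}. For periodic
data bounded in $BMO^{-1}$, they prove global existence when
$\nabla\times u_0-\lambda u_0$ is small in $BMO^{-2}$, working in
spaces of Koch-Tataru type. Thus the idea of imposing smallness on the
defect is not new. Nor are our tools. Miller \cite{Miller} inserts
$-\Delta u-\lambda u$ into the enstrophy identity, Lerner and Vigneron
\cite{LV} study the cancellations that come from the cross product
$u\times(\nabla\times u)$, and our differential inequality for $X$ is
modelled on the Fourier $L^1$ estimate of Lei and Lin \cite{LL}. We
have not found the monotonicity of $\Phi$ in the literature.
\end{rem}

The second family in \cite{LLZ} comes from exact Beltrami fields. For a
real Borel function $\beta$ on $\Sph$ with $|\beta|\le A$, let
\begin{equation*}
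g_0(x)=\int_{\Sph}B(x,\theta)\beta(\theta)d\sigma_\theta .
\end{equation*}
The next statement contains \cite[Theorem 1.5]{LLZ}.

\begin{thm}\label{thm-sphere}
With $\varepsilon$ as in Theorem \ref{thm-shell}, \eqref{NS} is
globally well-posed for every divergence-free $u_0=h_0+\chi_Mg_0$ with
$\|h_0\|_{H^1}+M^{-\frac12}\le\varepsilon$. This holds in particular if
$M\ge4\varepsilon^{-2}$ and $\|h_0\|_{H^1}\le M^{-\frac12}$.
\end{thm}

Let us explain where the simplification comes from. The proof in
\cite{LLZ} subtracts from $u$ a cut-off heat flow. The remainder is not
divergence-free, and its equation contains a pressure and a number of
forcing terms. These are estimated at the levels of $L^2$ and $H^1$,
using pointwise decay of $g$. We work with $u$ itself. Up to a
gradient, the nonlinearity is $u\times b$, where $b$ is the defect.
Hence the energy identity for $b$ has a single nonlinear term and no
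forcing. The defect controls all frequencies of $u$ outside $S$, and
inside $S$ the viscosity damps at a fixed rate. This gives two scalar
differential inequalities, which add up to $\frac{d}{dt}\Phi^2\le0$.
The cut-off appears only at $t=0$, where an $L^2$ bound for $g$ on
balls is enough.

The paper is organized as follows. In section 2 we prove Theorem
\ref{thm-mono}. We also give there a brief proof of the helicity
identity \cite[Theorem 1.1]{LLZ}, so that all three theorems of that
paper are covered. Section 3 contains the estimates for the data, and
section 4 the proofs of Theorems \ref{thm-shell} and \ref{thm-sphere}.

\section{Helicity and the Beltrami Defect}

Let $\omega=\nabla\times u$ and $b=\omega-u$. We write
$\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and
$\mathbb P$ for the orthogonal projection onto divergence-free fields.
Since $u\cdot\nabla u=\omega\times u+\frac12\nabla|u|^2$ and
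$u\times u=0$, equation \eqref{NS} reads
\begin{equation}\label{rot}
\partial_tu-\nu\Delta u=\mathbb P(u\times\omega)=\mathbb P(u\times b).
\end{equation}
We use the three quantities
\begin{equation*}
X=X(u),\qquad Y=\|b\|_{L^2},\qquad Z=\|\nabla b\|_{L^2}.
\end{equation*}
Note that $Y^2=\|\omega\|_{L^2}^2-2\langle u,\omega\rangle+\|u\|_{L^2}^2$
combines enstrophy, helicity and energy. The shell $S$ has volume
$13\pi/3<(2\pi)^3/16$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{XL2}
X(f)\le\tfrac14\|f\|_{L^2}\quad\text{for all }f\in L^2 .
\end{equation}

\begin{prop}\label{prop-sup}
If $u\in H^2(\R^3)$ is divergence-free, then $\|u\|_{L^\infty}\le X+Z$.
\end{prop}
\begin{proof}
Since $\xi\cdot\widehat u=0$, we have
$|i\xi\times\widehat u|=|\xi||\widehat u|$, and therefore
$|\widehat b|\ge\big||\xi|-1\big||\widehat u|$. By the Cauchy-Schwarz
inequality,
\begin{equation*}
\int_{S^c}|\widehat u|d\xi\le
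\Big(\int_{S^c}\frac{d\xi}{|\xi|^2(|\xi|-1)^2}\Big)^{\frac12}
\big\||\xi|\widehat b\big\|_{L^2}
=\frac{(12\pi)^{1/2}}{(2\pi)^{3/2}}Z\le Z.
\end{equation*}
The integral of $|\widehat u|$ over $S$ is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mono}]
Replacing $u$ by $\nu^{-1}u(t/\nu,x)$, we may assume that $\nu=1$. By
\eqref{class} and \eqref{XL2}, the functions $X$ and $Y^2$ are locally
absolutely continuous on $[0,T^*)$. The computations below hold for
almost every $t$.

Take the inner product of \eqref{rot} with the divergence-free field
$\nabla\times b-b$. The curl is symmetric and $(u\times b)\cdot b=0$,
so we obtain
\begin{equation*}
\frac12\frac{d}{dt}Y^2+Z^2=\langle u\times b,\nabla\times b\rangle .
\end{equation*}
As $\nabla\cdot b=0$, we have $\|\nabla\times b\|_{L^2}=Z$. Proposition
\ref{prop-sup} now yields
\begin{equation}\label{Y}
\frac{d}{dt}Y^2\le-2Z^2+2(X+Z)YZ.
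\end{equation}

Next, the Fourier transform of \eqref{rot} gives
$\partial_t|\widehat u|+|\xi|^2|\widehat u|\le|\widehat{u\times b}|$.
We integrate over $S$, where $|\xi|^2\ge\frac14$, and use \eqref{XL2}
and Proposition \ref{prop-sup}:
\begin{equation}\label{X}
\frac{d}{dt}X\le-\frac14X+\frac14\|u\times b\|_{L^2}
\le-\frac14X+\frac14(X+Z)Y.
\end{equation}

Put $W=XY$ and recall that $\Phi^2=Y^2e^{4X^2}$. Adding \eqref{Y} to
$8XY^2$ times \eqref{X}, we find
\begin{align*}
e^{-4X^2}\frac{d}{dt}\Phi^2
&\le-2(1-Y)(W^2+Z^2)+2(1+Y^2)WZ\\
&\le-(1-2Y-Y^2)(W^2+Z^2).
\end{align*}
Thus $\Phi$ is nonincreasing as long as $Y\le\frac25$. But $Y\le\Phi$
and $\Phi(u_0)\le\frac13$, so the continuous function $Y$ can never
reach $\frac25$. Hence $\Phi$ is nonincreasing and $Y\le\frac13$ on all
of $[0,T^*)$. Finally,
\begin{equation*}
\|\nabla u\|_{L^2}=\|\omega\|_{L^2}\le\|u\|_{L^2}+Y
\le\|u_0\|_{L^2}+\tfrac13,
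\end{equation*}
which forces $T^*=\infty$.
\end{proof}

We close the section with the identity of \cite[Theorem 1.1]{LLZ},
which is not needed later. As in that paper, it is the helicity balance
written in terms of the helical decomposition (see \cite{CM}). We only
replace the orthogonality argument by polarization.

\begin{prop}
Let $u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ solve \eqref{NS}. Set
$D=\sqrt{-\Delta}$, $u_\pm=\frac12(u\pm D^{-1}\omega)$ and
\begin{equation*}
E_c(v)=\frac12\|D^{\frac12}v(t)\|_{L^2}^2
+\nu\int_0^t\|D^{\frac12}\nabla v(s)\|_{L^2}^2ds .
\end{equation*}
Then $E_c(u_+)-E_c(u_-)$ equals its initial value for all $t\in[0,T)$.
\end{prop}
\begin{proof}
We have $u\times\omega\in L^2(0,T;L^2)$, hence
$\partial_tu\in L^2(0,T;L^2)$. The inner product of \eqref{rot} with
$\omega$ gives
$\frac12\frac{d}{dt}\langle u,\omega\rangle
+\nu\langle\nabla u,\nabla\omega\rangle=0$. By polarization,
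\begin{equation*}
\|D^ru_+\|_{L^2}^2-\|D^ru_-\|_{L^2}^2=\langle D^ru,D^{r-1}\omega\rangle .
\end{equation*}
This is $\langle u,\omega\rangle$ for $r=\frac12$ and
$\langle\nabla u,\nabla\omega\rangle$ for $r=\frac32$. It remains to
integrate in time.
\end{proof}

\section{Local Energy of the Data}

Both $g$ and $g_0$ are built from fields of the form
\begin{equation}\label{G}
G(x)=\int_{\Sph}B(x,\lambda\theta)a(\theta)d\sigma_\theta,
\qquad\tfrac12\le\lambda\le\tfrac32,
\end{equation}
where $a$ is a bounded real Borel function. The $L^2$ bound below is a
special case of an estimate of Agmon and H\"ormander \cite{AH}. We
include the standard proof.

\begin{prop}\label{prop-G}
The field \eqref{G} satisfies $\nabla\times G=\lambda G$, and for all
$R,M>0$,
\begin{equation*}
\|G\|_{L^2(|x|\le R)}\lesssim R^{\frac12}\sup|a|,\qquad
\|\widehat{\chi_MG}\|_{L^1}\lesssim\sup|a|.
\end{equation*}
\end{prop}
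\begin{proof}
We can write
\begin{equation}\label{wave}
B(x,\xi)=\mathrm{Re}\big(m(\xi)e^{ix\cdot\xi}\big),\qquad
m(\xi)=|\xi|^{-1}\xi\times n(\xi)-in(\xi).
\end{equation}
Here $|m|=\sqrt2$ and $i\xi\times m=|\xi|m$, which gives
$\nabla\times G=\lambda G$. The Fourier transform of
$\chi_Me^{\pm ix\cdot\xi}$ is a translate of $\widehat{\chi_M}$, so its
$L^1$ norm is $\|\widehat\chi\|_{L^1}$. This gives the last estimate.

For the $L^2$ bound, write $G=\mathrm{Re}\,F$, where
$F(x)=\int_{\Sph}f(\theta)e^{i\lambda x\cdot\theta}d\sigma_\theta$ and
$|f|\le\sqrt2\sup|a|$. We expand the square, integrate in $x$, and use
$|\theta-\theta'|^2=2(1-s)$ with $s=\theta\cdot\theta'$:
\begin{align*}
\int e^{-|x|^2/R^2}|F|^2dx
&=\pi^{\frac32}R^3\int_{\Sph}\int_{\Sph}
e^{-\lambda^2R^2|\theta-\theta'|^2/4}f(\theta)\cdot\overline{f(\theta')}
\,d\sigma_\theta d\sigma_{\theta'}\\
&\lesssim R^3\sup|a|^2\int_{-1}^1e^{-\lambda^2R^2(1-s)/2}ds
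\lesssim R\sup|a|^2 .
\end{align*}
The Gaussian weight is at least $e^{-1}$ on $\{|x|\le R\}$, and the
proof is complete.
\end{proof}

\section{Constructing Solutions by Monotonicity}

It remains to check that $\Phi(u_0)\le\nu/3$.

\begin{proof}[Proof of Theorem \ref{thm-shell}]
Let $G_\lambda$ be the field \eqref{G} with
$a(\theta)=\alpha(\lambda\theta)$. In polar coordinates,
\begin{equation*}
g=\int_{1-\delta}^{1+\delta}G_\lambda\lambda^2d\lambda,\qquad
\nabla\times g-g=\int_{1-\delta}^{1+\delta}(\lambda-1)G_\lambda
\lambda^2d\lambda .
\end{equation*}
Proposition \ref{prop-G} and Minkowski's inequality give
\begin{equation}\label{gbounds}
\begin{gathered}
X(\chi_Mg)\lesssim A,\qquad
\|g\|_{L^2(|x|\le2M)}\lesssim AM^{\frac12},\\
\|\nabla\times g-g\|_{L^2(|x|\le2M)}\lesssim\delta AM^{\frac12}.
\end{gathered}
\end{equation}
By \eqref{wave} and Plancherel's theorem, we also have
$\|\nabla\times g-g\|_{L^2}\lesssim\delta\|\alpha\|_{L^2}$. Now
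\begin{equation*}
\nabla\times u_0-u_0=(\nabla\times h_0-h_0)+\nabla\chi_M\times g
+\chi_M(\nabla\times g-g),
\end{equation*}
and $|\nabla\chi_M|\lesssim M^{-1}$. Therefore
\begin{equation*}
\|\nabla\times u_0-u_0\|_{L^2}\lesssim\|h_0\|_{H^1}+AM^{-\frac12}
+\delta\min\big\{AM^{\frac12},\|\alpha\|_{L^2}\big\}.
\end{equation*}
Under \eqref{small}, the right hand side is at most $(1+A)\varepsilon$.
Moreover $X(u_0)\lesssim1+A$, by \eqref{XL2} and \eqref{gbounds}. Hence
\begin{equation}\label{final}
\Phi(u_0)\le C(1+A)\varepsilon\exp\big(C\nu^{-2}(1+A)^2\big).
\end{equation}
We choose $\varepsilon\le1$ so that this is at most $\nu/3$, and apply
Theorem \ref{thm-mono}.

In case (b), the left hand side of \eqref{small} is at most
$2\delta^{1/4}+\delta^{1/2}$. In case (a), integration along rays from
$|\xi|=1-\delta$, where $\alpha$ vanishes, shows that $|\alpha|\le A$.
Thus
\begin{equation}\label{alpha}
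\|\alpha\|_{L^2}\lesssim A\delta^{\frac12},
\end{equation}
and the left hand side of \eqref{small} is at most
$2\delta^{1/4}+CA\delta^{3/2}$. In both cases \eqref{small} holds for
$\delta\le\delta_0(A,\nu,\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sphere}]
The field $g_0$ is \eqref{G} with $\lambda=1$ and $a=\beta$. By
Proposition \ref{prop-G}, it satisfies \eqref{gbounds} with $\delta=0$.
So \eqref{final} holds again, and Theorem \ref{thm-mono} applies.
\end{proof}

\begin{rem}\label{rem-large}
Condition \eqref{small} is satisfied by large divergence-free data.
Take $\chi=1$ near the origin, $n$ homogeneous of degree zero, $\beta$
continuous, and a continuous $\varphi\ge0$ supported in $[-1,1]$ with
integral one. Let
\begin{equation*}
\alpha(\lambda\theta)=\delta^{-1}
\varphi\Big(\frac{\lambda-1}{\delta}\Big)\beta(\theta),\qquad
M=\delta^{-1},\qquad u_0=\nabla\times(\chi_Mg).
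\end{equation*}
Then \eqref{data} holds with $A=\sup|\beta|$ for every $\delta$, and
$h_0=\nabla\chi_M\times g+\chi_M(\nabla\times g-g)$. The proof of the
$L^2$ bound in Proposition \ref{prop-G} applies equally to $\nabla G$,
so $\|h_0\|_{H^1}\lesssim A\delta^{1/2}$, and \eqref{small} holds for
small $\delta$. As $\delta\to0$, $u_0$ converges to $g_0$ pointwise and
boundedly. Since $\Delta g_0=-g_0$, it follows that
\begin{equation*}
\liminf_{\delta\to0}\ \sup_{t>0}\ t^{\frac12}\|e^{t\Delta}u_0\|_{L^\infty}
\ge e^{-1}\|g_0\|_{L^\infty}.
\end{equation*}
The supremum on the left is the $\dot B^{-1}_{\infty,\infty}$ norm of
$u_0$. If $g_0\ne0$, the right hand side can be made as large as we
wish by multiplying $\beta$ by a constant.
\end{rem}

\end{document}
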